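\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\cu}{\mathbf{cu}}
\newcommand{\cp}{\mathbf{cp}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\numberwithin{equation}{section}

\begin{document}

\centerline{\LARGE\bf A short proof of the cascade of phases}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} This article deals with approximate
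solutions of the incompressible Euler equations which oscillate with
wavelength $\eps$ and amplitude $\eps^{1/l}$. It gives a short proof of
Cheverry's theorem on the {\it cascade of phases}, with smaller remainders.
The construction is one recursion on polynomials in $\eps^{1/l}$.}

\bigskip

\noindent{\small{\bf R\'esum\'e.} On s'int\'eresse aux solutions
approch\'ees des \'equations d'Euler incompressibles, de longueur d'onde
$\eps$ et d'amplitude $\eps^{1/l}$. On donne une preuve courte du
th\'eor\`eme de Cheverry sur la {\it cascade de phases}, avec des restes plus
petits. La construction tient en une r\'ecurrence sur des polyn\^omes en
$\eps^{1/l}$.}

\section{Introduction.}

We work in dimension $d\ge2$ with the Euler equations
\[
\pa_t\bu+(\bu\cdot\nabla)\bu+\nabla\bp=0,\qquad \Div\bu=0,
\qquad (t,x)\in[0,T]\times\RR^d. \tag{$\cE$}
\]
Add to a smooth solution $\bu_0$ a wave whose amplitude is much larger than
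its wavelength $\eps$. The wave drives a mean flow, and this mean flow
moves the wave fronts by many wavelengths. The problem is to describe this
interaction to all orders.

Oscillations in $(\cE)$ were studied by homogenization in \cite{MPP} and
through exact shear flows in \cite{DM}. Waves of amplitude $\eps^{1/2}$ for
systems of conservation laws are the subject of \cite{CGM}. Cheverry
\cite{Ch} reached every amplitude $\eps^{1/l}$. His main result
\cite[Theorem~2.1]{Ch} produces divergence free approximate solutions
\[
\bu_0+\sum_{k=1}^N\eps^{k/l}\,U_k\bigl(t,x,\varphi_g^\eps/\eps\bigr)+\cdots,
\qquad \varphi^\eps_g=\varphi_0+\sum_{k=1}^{l-1}\eps^{k/l}\varphi_k .
\]
The terms $\varphi_k$ of the {\it geometrical phase} $\varphi_g^\eps$ form
the cascade.

The proof in \cite{Ch} splits the velocity along and across the gradient of
an unknown phase. It expands the associated projector in powers of
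$\eps^{1/l}$ and derives a hierarchy of equations for each component. These
are solved by an induction in which the normal velocity and the oscillating
pressure run $l$ steps ahead of the other unknowns. An explicit dictionary
then changes the phase. Finally a right inverse of the divergence restores
incompressibility, at a cost in powers of $\eps$ which grows with $d$.

Our purpose is to prove the same theorem without this apparatus. We write
the wave as the divergence of a skew-symmetric matrix. The divergence is
taken with the unknown phase, but {\it the matrix is built from the known
phase $\varphi_0$ alone}. This has three effects.
\begin{itemize}
\item The velocity is exactly divergence free, so there is nothing to
restore.
\item We never divide by the gradient of the unknown phase. The equations
are {\it polynomial} in $\delta=\eps^{1/l}$, and no projector has to be
expanded.
\item Apart from a fixed linear part, the coefficient of $\delta^n$ involves
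only unknowns of index less than $n$. Step $n$ therefore determines the
unknowns of index $n$ and no others, in the same way for every $l$.
\end{itemize}
One linear lemma treats the mean flow and the wave together, and Taylor's
formula replaces the dictionary. The result is a little stronger than the
original: $N$ is arbitrary, the correctors have the size of the first
neglected term, and the error in $(\cE)$ is any prescribed power of $\eps$.

Several ingredients are borrowed. The idea of computing with a
{\it complete} phase, carried by the mean flow to high order, and of
returning to $\varphi^\eps_g$ at the end, is Cheverry's. The freedom to shift
the phase which lies behind it is the gauge symmetry discussed in \cite{BR}.
The oscillating half of our linear lemma is the amplitude equation of
\cite{FV}-\cite{LH}. Writing a wave as a curl is common in convex integration
\cite{I}. The constructions closest to ours are the expansions used for
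blow-up in \cite{O} (see the exposition \cite[\S\S1.3--1.4]{Z}) and in
\cite{ABC}. They already combine a curl potential with mean and oscillating
corrections at every order. However, their phase is fixed in advance, which
excludes the cascade (see section~3). What we add is the way of coupling the
potential with an unknown phase, and the resulting short recursion.

Section~2 states the theorem and reduces it to a statement about
polynomials, which is proved in section~4. Section~3 comments on the phases
and is not used in the proof. No result of the papers above is invoked. The
separate question of stability in the presence of viscosity
\cite[section~5]{Ch} is not considered here.

{\small\tableofcontents}

\section{Approximate solutions in the variables $(t,x)$.}

\subsection{Notations.}

\noindent$\bullet$ {\em Profiles.} A profile is a function $f(t,x,\theta)$
with $\theta\in\TT=\RR/\ZZ$. Its mean in $\theta$ is
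$\bar f=\langle f\rangle$, its oscillating part is $f^*=f-\bar f$, and
$\pa_\theta^{-1}f^*$ is the primitive of $f^*$ with zero mean. The operators
$\nabla$, $\Div$, $\Delta$ act on $x$. We set $(a\otimes b)_{ij}=a_ib_j$ and
$(\Div A)_i=\sum_j\pa_jA_{ij}$.

\medskip

\noindent$\bullet$ {\em Spaces.} Put $H^m=H^m(\RR^d\times\TT)$ and
$H^\infty=\bigcap_mH^m$. Let $\cW$ be the space of smooth profiles (scalar,
vector or matrix valued) such that
\[
\|f\|_m:=\sum_{|\beta|\le m}\ \sup_{0\le t\le T}
\|\pa^\beta_{t,x,\theta}f(t)\|_{L^2}<\infty\qquad\text{for all }m .
\]
This is the space $\cW^\infty_T$ of \cite{Ch}.\footnote{The norm printed in
the arXiv version of \cite{Ch} has $H^m$ where the definition of the space,
just above it, has $H^{m-j}$. We follow the definition of the space and count
all derivatives together.} Functions of $(t,x)$ are viewed as profiles
independent of $\theta$. By Sobolev's embedding, $\cW$ lies in the space
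$C_b^\infty$ of functions bounded with all their derivatives. It is stable
under derivatives, under $f\mapsto\bar f$ and $f\mapsto\pa_\theta^{-1}f^*$,
and under multiplication by $C_b^\infty$.

A {\it polynomial} is a finite sum $f=\sum_n\delta^nf_n$ with $f_n\in\cW$.

\medskip

\noindent$\bullet$ {\em Orders of magnitude.} For functions of $(t,x)$, the
notation $\bff^\eps=O(\eps^s)$ means, as in \cite{Ch}, that
$\|\bff^\eps\|_m\le C_m\,\eps^{s-m}$ for all $m$ and all $\eps\in\,]0,1]$.
If $f^\eps$ is bounded in $\cW$ and $\nabla_{t,x}\phi^\eps$ is bounded in
$C_b^\infty$, then
\begin{equation}\label{subst}
f^\eps\bigl(t,x,\phi^\eps(t,x)/\eps\bigr)=O(1).
\end{equation}
Indeed, each derivative costs at most a factor $C/\eps$, and the embedding
$H^1(\TT)\subset L^\infty(\TT)$ bounds the $L^2_x$ norm of $\sup_\theta|f|$ by
the $H^1$ norm of $f$.

\subsection{The theorem.}

\noindent$\bullet$ {\bf Statement.} The background is that of \cite{Ch}. It
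consists of a solution $(\bu_0,\bp_0)$ of $(\cE)$ with $\bu_0\in\cW$, and of a
phase $\varphi_0(t,x)$ with
\[
\pa_t\varphi_0+\bu_0\cdot\nabla\varphi_0=0,\qquad
\xi:=\nabla\varphi_0\in C_b^\infty,\qquad |\xi|\ge c>0 .
\]
No smallness of $T$ is required. Let $\Pi_0(t,x)$ be the orthogonal projector
onto $\xi(t,x)^\perp$.

\begin{theo}\label{main}
Let $l,N,M$ be positive integers. Take $\varphi_{k0}(x)\in H^\infty$ for
$1\le k<l$, and $U_{k0}(x,\theta)\in H^\infty$ for $1\le k\le N$, with
\begin{equation}\label{data}
\Div\bar U_{k0}=0,\qquad \xi(0,x)\cdot U_{k0}^*=0 .
\end{equation}
There are phases $\varphi_k(t,x)\in\cW$ $(1\le k<l)$ and profiles
$U_k,P_k\in\cW$ $(1\le k\le N)$ which satisfy
\begin{equation}\label{init}
\varphi_k=\varphi_{k0},\qquad \bar U_k=\bar U_{k0},\qquad
\Pi_0U_k^*=U_{k0}^*\qquad\text{at }t=0,
\end{equation}
and there are correctors $\cu^\eps(t,x),\cp^\eps(t,x)\in\cW$ of order
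$O(\eps^{(N+1)/l})$, with the following property. For $\eps\in\,]0,1]$, set
$\varphi^\eps_g=\varphi_0+\sum_{k=1}^{l-1}\eps^{k/l}\varphi_k$ and
\begin{align*}
\bu^\eps&=\bu_0+\sum_{k=1}^N\eps^{k/l}\,U_k(t,x,\varphi^\eps_g/\eps)+\cu^\eps,\\
\bp^\eps&=\bp_0+\sum_{k=1}^N\eps^{k/l}\,P_k(t,x,\varphi^\eps_g/\eps)+\cp^\eps .
\end{align*}
Then, on $[0,T]\times\RR^d$,
\[
\pa_t\bu^\eps+(\bu^\eps\cdot\nabla)\bu^\eps+\nabla\bp^\eps=O(\eps^M),
\qquad\Div\bu^\eps=0 .
\]
\end{theo}

\noindent$\bullet$ {\bf Comparison with the original statement.}

\begin{rem}
Theorem~2.1 of \cite{Ch} assumes $N\gg l(3+\frac d2)$ and $\eps$ small. It
asserts $\cu^\eps=O(\eps^{N/l-2})$, $\cp^\eps=O(\eps^{N/l})$, and an error
$O(\eps^{N/l-3-d/2})$. All three bounds follow from Theorem~\ref{main} with
$M=N$. \hfill$\triangle$
\end{rem}

\begin{rem}
The condition $\Div\bar U_{k0}=0$ is not displayed in \cite{Ch}, but we lose
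nothing by it. Suppose that the conclusion of \cite{Ch} holds, and pair
$\bu^\eps(0)$ with $\nabla\chi$, where $\chi\in C_c^\infty(\RR^d)$. For small
$\eps$ the phase is not stationary, so repeated integrations by parts show
that the terms $U_k^*$ contribute less than any power of $\eps$. Hence
$\sum_k\eps^{k/l}\int\bar U_{k0}\cdot\nabla\chi\,dx$ is at most of size
$\eps^{N/l-2}$. This forces $\Div\bar U_{k0}=0$ for $k<N-2l$.

For $k\ge N-2l$, arbitrary means can be allowed. Put
$\bg_k=\nabla\Delta^{-1}\Div\bar U_{k0}$ and apply Theorem~\ref{main} to the
data $U_{k0}-\bg_k$. Then add $\bg_k$ to $U_k$ and subtract
$\eps^{k/l}\bg_k$ from $\cu^\eps$. The velocity is unchanged, and
$\cu^\eps=O(\eps^{N/l-2})$. So we obtain the statement of \cite{Ch} for all
the data for which it can hold. \hfill$\triangle$
\end{rem}

\subsection{Reduction of Theorem \ref{main} to a polynomial statement.}

From now on $\eps=\delta^l$ with $0<\delta\le1$. Given a polynomial $\psi$
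independent of $\theta$, we write
\[
\varphi=\varphi_0+\psi,\qquad
f^\sharp(t,x)=f\bigl(t,x,\varphi(t,x)/\eps\bigr).
\]
The following result is proved in section~4.

\begin{prop}\label{poly}
Take data as in Theorem~\ref{main} and an integer $K\ge\max(N,l)$. There are
polynomials $y,q,\psi$ without constant term, $\psi$ being independent of
$\theta$, and a polynomial $R$, such that $\bu=\bu_0+y^\sharp$ and
$\bp=\bp_0+q^\sharp$ satisfy
\begin{equation}\label{res}
\pa_t\bu+(\bu\cdot\nabla)\bu+\nabla\bp=\delta^{K+1-l}R^\sharp,
\qquad\Div\bu=0 .
\end{equation}
Moreover, at $t=0$,
\begin{equation}\label{init2}
\psi=\sum_{k=1}^{l-1}\delta^k\varphi_{k0},\qquad
\bar y_k=\bar U_{k0},\qquad \Pi_0y_k^*=U_{k0}^*\qquad(1\le k\le N).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K=N+l(M+1)$ and take $(\bu^\eps,\bp^\eps)=(\bu,\bp)$. By \eqref{res}
and \eqref{subst}, the equations hold with the required accuracy. It remains
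to expand $\bu$ and $\bp$.

Set $\varphi_k=\psi_k$ for $1\le k<l$ and
$\alpha=\sum_{k\ge l}\delta^{k-l}\psi_k$, so that
$\varphi/\eps=\varphi^\eps_g/\eps+\alpha$. Then
\[
y^\sharp=Y^\delta(t,x,\varphi^\eps_g/\eps),\qquad\text{where}\qquad
Y^\delta(t,x,\theta):=y\bigl(t,x,\theta+\alpha(t,x)\bigr).
\]
Every derivative of $Y^\delta$ in $(\delta,t,x,\theta)$ is a finite sum of
terms $b\,f(t,x,\theta+\alpha)$, with $f\in\cW$ and $b$ bounded uniformly in
$\delta\in[0,1]$. Translations in $\theta$ preserve the $L^2$ norm. Hence each
$\pa_\delta^kY^\delta$ is bounded in $\cW$. Since $Y^0=0$, Taylor's formula
with integral remainder gives
\[
Y^\delta=\sum_{k=1}^N\delta^kU_k+\delta^{N+1}\rho^\delta,
\qquad U_k\in\cW,\qquad \rho^\delta\text{ bounded in }\cW .
\]
By \eqref{subst}, the corrector
$\cu^\eps=\delta^{N+1}\rho^\delta(t,x,\varphi_g^\eps/\eps)$ is
$O(\eps^{(N+1)/l})$. The same argument applied to $q$ gives $P_k$ and
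$\cp^\eps$. At $t=0$ we have $\alpha=0$ and therefore $U_k=y_k$, so
\eqref{init} follows from \eqref{init2}.
\end{proof}

\section{The role of the phases.}

\noindent$\bullet$ {\bf Why the phase has to move.} A mean flow
$\eps^{2/l}\bar U_2$ acts on a wave of phase $\varphi_0$ through the term
$\eps^{3/l-1}(\bar U_2\cdot\xi)\,\pa_\theta U_1$. When $l=1$, this is smaller
than the wave and can be put in the source of the next profile. That is how
such interactions are handled in \cite{O}-\cite{Z}-\cite{ABC}. When $l\ge2$, it
is at least as large as the wave. In section~4 all terms of this kind are
gathered in one product $\eps^{-1}E\,\pa_\theta y$, and $E$ is cancelled by
the choice of $\psi$.

\medskip

\noindent$\bullet$ {\bf The equations of the cascade.} The translation by
$\alpha$ changes neither $\bar y$, nor $\bar q$, nor
$\langle y\otimes y\rangle$. Consequently \eqref{mean}, \eqref{rec1} and
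\eqref{rec2} below give, for $k\le N$ (and $k<l$ in the second line),
\begin{gather*}
\pa_t\bar U_k+(\bu_0\cdot\nabla)\bar U_k+(\bar U_k\cdot\nabla)\bu_0
+\nabla\bar P_k+\sum_{j=1}^{k-1}\Div\langle U_j\otimes U_{k-j}\rangle=0,\\
\pa_t\varphi_k+\bu_0\cdot\nabla\varphi_k
+\sum_{j=0}^{k-1}\bar U_{k-j}\cdot\nabla\varphi_j=0 .
\end{gather*}
We recover the mechanism found in \cite{Ch}: the stress
$\langle U_1^*\otimes U_1^*\rangle$ is a source for $\bar U_2$, which is a
source for $\varphi_2$, and so on.

\section{Construction in the variables $(t,x,\theta)$.}

\subsection{A linear lemma.}

For a vector profile $z$ and a scalar profile $\pi$, set
\[
D_t=\pa_t+\bu_0\cdot\nabla,\qquad Bz=(z\cdot\nabla)\bu_0,\qquad L=D_t+B,
\]
\[
Cz=\Div\bar z+\xi\cdot z^*,\qquad G\pi=\nabla\bar\pi+\xi\,\pa_\theta\pi .
\]
The condition $Cz=0$ means that both $\Div\bar z$ and $\xi\cdot z^*$ vanish.

\begin{lem}\label{lin}
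Let $g\in\cW$ with $\bar g=\Div\tau$ for some matrix $\tau(t,x)\in\cW$. Let
$z^0\in H^\infty$ satisfy $Cz^0=0$ at $t=0$. Then there are $z,\pi\in\cW$ with
\[
Lz+G\pi=g,\qquad Cz=0,\qquad z(0)=z^0 .
\]
\end{lem}

\begin{proof}
The operator
$Sz=\nabla\Delta^{-1}\Div\bar z+|\xi|^{-2}(\xi\cdot z^*)\,\xi$ satisfies
$CS=C$. Consider the Cauchy problem
\begin{equation}\label{evol}
Lz+S(g-2Bz)=g,\qquad z(0)=z^0 .
\end{equation}
It reads $D_tz+(1-2S)Bz=(1-S)g$. For every $m$, the operator $(1-2S)B$ is
bounded on $H^m$ and smooth in $t$. Composition with the flow of $\bu_0$ is
uniformly bounded and strongly continuous on $H^m$. So Picard iteration in
Duhamel's formula converges in $C([0,T];H^m)$ for every $m$. The equation
then controls the time derivatives, and $z\in\cW$.

The gradient of $D_t\varphi_0=0$ gives $(D_t\xi)\cdot z^*=-\xi\cdot Bz^*$.
From $\Div\bu_0=0$ we get $D_t\Div\bar z=\Div(D_t\bar z-B\bar z)$. Together
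with \eqref{evol}, these two identities yield
\[
D_t(Cz)=C(Lz-2Bz)=C(1-S)(g-2Bz)=0 .
\]
Hence $Cz=0$. In particular $B\bar z=\Div(\bu_0\otimes\bar z)$, so that
$S(g-2Bz)=G\pi$ with
\[
\pi=\Delta^{-1}\Div\Div(\tau-2\,\bu_0\otimes\bar z)
+|\xi|^{-2}\,\xi\cdot\pa_\theta^{-1}(g-2Bz)^* .
\]
The Fourier multipliers $\Delta^{-1}\pa_i\pa_j$ are bounded, so $\pi\in\cW$.
\end{proof}

\subsection{The BKW recursion.}

We now prove Proposition~\ref{poly}.

\medskip

\noindent$\bullet$ {\bf The ansatz.} Let $z,\pi,\psi$ be any polynomials
without constant term, with $Cz=0$ and $\psi$ independent of $\theta$. The
matrix
\[
A=|\xi|^{-2}\,\pa_\theta^{-1}(z^*\otimes\xi-\xi\otimes z^*)
\]
is skew-symmetric, has zero mean, and satisfies $(\pa_\theta A)\,\xi=z^*$.
Define the polynomials
\begin{equation}\label{ansatz}
r=(\pa_\theta A)\nabla\psi+\delta^l\Div A,\qquad y=z+r,\qquad
q=\bar\pi+\delta^l\pi^* .
\end{equation}
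Then $\bar y=\bar z$ and $y^*=(\pa_\theta A)\nabla\varphi+\eps\Div A$. In
other words
\[
y^\sharp=\bar z+\eps\Div(A^\sharp).
\]
Since $A$ is skew-symmetric, $\bu=\bu_0+y^\sharp$ is divergence free. Put
$\sigma=\nabla\varphi\cdot\Div A$. Skew-symmetry also gives
\begin{equation}\label{sigma}
y^*\cdot\nabla\varphi=\eps\,\sigma,\qquad
\Div y=\sum_{i,j}\pa_j\varphi\;\pa_\theta\pa_iA_{ij}=-\pa_\theta\sigma .
\end{equation}

\noindent$\bullet$ {\bf The error.} Let $\bp=\bp_0+q^\sharp$. By the chain
rule and the equation of $\bu_0$, the expression
$\pa_t\bu+(\bu\cdot\nabla)\bu+\nabla\bp$ is obtained by applying $\sharp$ to
\[
Ly+(y\cdot\nabla)y+\eps^{-1}(D_t\varphi+y\cdot\nabla\varphi)\,\pa_\theta y
+\nabla q+\pa_\theta\pi\,\nabla\varphi .
\]
Using $D_t\varphi_0=0$ and the first identity in \eqref{sigma}, we find
\begin{equation}\label{key}
\pa_t\bu+(\bu\cdot\nabla)\bu+\nabla\bp
=\bigl(Lz+G\pi+H+\delta^{-l}E\,\pa_\theta y\bigr)^\sharp ,
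\end{equation}
where $E$ and $H$ are the polynomials
\begin{align*}
E&=D_t\psi+\bar z\cdot(\xi+\nabla\psi),\\
H&=Lr+(y\cdot\nabla)y+\sigma\,\pa_\theta y
+\pa_\theta\pi\,\nabla\psi+\delta^l\nabla\pi^* .
\end{align*}
We need two facts about $H$.

First, expand $r$ and $H$ in terms of the unknowns $z,\pi,\psi$. Each term
contains either at least two unknowns, or one unknown and the factor
$\delta^l$. As the unknowns have no constant term, {\it the coefficients $r_n$
and $H_n$ depend only on the $z_j,\pi_j,\psi_j$ with $j<n$.}

Secondly, the terms $Lr$, $\pa_\theta\pi\,\nabla\psi$ and $\nabla\pi^*$ have
zero mean, while $\langle\sigma\,\pa_\theta y\rangle=\langle y\Div y\rangle$
by \eqref{sigma} and an integration by parts in $\theta$. Therefore
\begin{equation}\label{mean}
\bar H=\Div\langle y\otimes y\rangle .
\end{equation}

\noindent$\bullet$ {\bf The induction.} Set $U_{n0}=0$ for $n>N$ and
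$\varphi_{n0}=0$ for $n\ge l$. Let $1\le n\le K$, and suppose that
$z_j,\pi_j,\psi_j$ are known for $j<n$, with $Cz_j=0$. They determine $r_n$
and $H_n$. Solve
\begin{equation}\label{rec1}
Lz_n+G\pi_n=-H_n,\qquad Cz_n=0,\qquad z_n(0)=U_{n0}-(\Pi_0r_n)(0).
\end{equation}
Lemma~\ref{lin} applies. Indeed $\bar H_n$ is a divergence, by \eqref{mean}
for the polynomials truncated at degree $n-1$. The initial value is annihilated
by $C$, because of \eqref{data} and because $r_n$ has zero mean. Next,
integrate
\begin{equation}\label{rec2}
D_t\psi_n=-\bar z_n\cdot\xi-\sum_{j=1}^{n-1}\bar z_j\cdot\nabla\psi_{n-j},
\qquad\psi_n(0)=\varphi_{n0}
\end{equation}
along the flow of $\bu_0$. This gives $\psi_n(t,x)\in\cW$ and completes
step~$n$.

Stop at $n=K$, and let $z,\pi,\psi$ be the resulting polynomials. By
\eqref{rec1} and \eqref{rec2}, both $Lz+G\pi+H$ and $E$ are divisible by
$\delta^{K+1}$. Thus \eqref{key} gives \eqref{res}. At $t=0$ we have
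$\psi_n=\varphi_{n0}$ and $y_n=U_{n0}+(1-\Pi_0)r_n$, which gives
\eqref{init2}. Proposition~\ref{poly} is proved, and with it
Theorem~\ref{main}. \hfill$\Box$

\end{document}
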